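\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\topic}[1]{\bigskip\noindent$\bullet$ {\bf #1}}
\begin{document}
\title{{\small THE CHERN--SIMONS FERMI LIQUID BEYOND ITS LEADING LOGARITHM:
ENERGY GAPS, LANDAU PARAMETERS AND THE EDGE OF THE CONTINUUM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry the Fermi liquid theory of composite fermions with Coulomb
interaction past its leading logarithm. In the known expression for the gap at
$\nu=p/(2p+1)$, the factor $\ln(2p+1)$ is replaced by
$\ln(2p+1)+\ln\ln(2p+1)+2\ln(k_0l_H)-1$, with an error that vanishes as
$p\to\infty$. The wave--vector $k_0$ also fixes the entropy and the high Landau
parameters at $\nu=1/2$, so either of these determines the gaps with no
adjustable constant. The Landau parameters fall off as $1/\ln l$, which
excludes the delta function conjectured by Stern and Halperin. We count the
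resulting discrete modes, and find that collisions merge them into a continuum
below $\omega=\gamma\frac{e^2}{\epsilon h}q$, with
$\gamma\simeq3\pi^2/[2\ln(k_F/q)]$. The derivation is an expansion in the
inverse of the logarithm, and rests on two premises stated in the text.
\end{abstract}

For electrons with a $1/r$ interaction, fluctuations of the Chern--Simons field
make the composite fermion mass diverge at the Fermi level \cite{hlr}. Stern
and Halperin \cite{sh1,sh2} argued that the leading term,
\begin{equation}
m^*(\omega)\simeq m_0|\ln\omega|,\qquad
m_0\equiv\frac{\tilde\phi^2\epsilon k_F}{2\pi e^2},
\label{m0}
\end{equation}
is exact. Here $\tilde\phi$ is the number of attached flux quanta and
$\epsilon$ is the dielectric constant. They found likewise that the gap at
$\nu=p/(2p+1)$ approaches $(\pi e^2/2\epsilon l_H)/[(2p+1)\ln(2p+1)]$, where
$l_H$ is the magnetic length. For the Landau function they conjectured a delta
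function plus a regular part. That form implies a continuum of modes up to
$\omega=\gamma e^2q/\epsilon h$, with $\gamma$ undetermined.

Other work on the gap has the same accuracy. Kim, Lee, Wen and Stamp
\cite{klws} reduced the one--loop correction to an integral over the static
gauge propagator, but represented the Landau level structure of that propagator
by a cutoff put in by hand. For comparison with numerical gaps, a free constant
$C'$ is added to $\ln(2p+1)$ \cite{morf,praz}. The prescription of
Ref.~\cite{hlr}, to evaluate $m^*$ at the gap energy, suggests a further term
$\ln\ln(2p+1)$. However, a two--loop logarithm would contribute at the same
order, and the prescription does not fix the constant.

As for the response, Kim, Lee and Wen \cite{klw} found from a one--loop kinetic
equation that rough deformations of the Fermi surface are heavier than smooth
ones. Neglecting collisions, they obtained many discrete modes above
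$\omega\sim q/|\ln q|$. Towers of such modes also appear in
Refs.~\cite{else,mandal}. The existence of the tower, and the one--loop
logarithm behind it, are thus known.

In this paper we determine the gap, the entropy and the Landau parameters
through the constant that follows the logarithm, and show that one
wave--vector controls all three. We also count the modes and locate the edge of
the continuum. Section (1) sets up the method, section (2) treats the half
filled level, and section (3) treats the gaps. The derivations are those of
many--body perturbation theory, and are not theorems about the microscopic
Hamiltonian. We set $\hbar=k_B=e/c=1$.

\vskip 0.3truein
{\large\noindent 1. Fermi liquid theory with an infra--red cutoff -- the method}
\vskip 0.15truein

The method has four steps. The first three are ordinary Fermi liquid theory,
arranged so that it remains finite when $m^*$ diverges.
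\begin{itemize}
\item
Assign a mass to each angular harmonic. Let $u(\theta)$ be the displacement of
the Fermi surface in the direction $\hat{\bf n}(\theta)$, and $f(\theta)$ the
Landau function without its Hartree part. With
$f_l=\int\frac{d\theta}{2\pi}f(\theta)e^{il\theta}$, and similarly for other
functions, define
\begin{equation}
\frac1{m_l}=\frac1{m^*}+\frac{f_l}{2\pi},\qquad w_l=\frac{k_Fu_l}{m_l}.
\end{equation}
Then $w(\theta)$ is the energy of a quasi--particle on the displaced surface.
In a weak field $\Delta B$, with cyclotron radius $R=k_F/\Delta B$, the
Boltzmann equation and the current are
\begin{equation}
-i\omega u+\Big(iq\cos\theta+\frac1R\,\partial_\theta\Big)w
=\hat{\bf n}\cdot{\bf F},\qquad
{\bf j}=\frac{k_F}{2\pi}\int\frac{d\theta}{2\pi}\,\hat{\bf n}\,w,
\label{boltz}
\end{equation}
where $\bf F$ is the total force. Only the masses $m_l$ enter.

\item
Obtain these masses from the forward scattering amplitude
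$g(\theta)=(m^*/2\pi)z^2\Gamma(\theta)$. Here $z$ is the residue and $\Gamma$
is the proper vertex, with the frequency transfer sent to zero before the
momentum transfer. Landau's relation $g_l=F_l/(1+F_l)$, with
$F_l=m^*f_l/2\pi$, gives
\begin{equation}
m_l=m^*-m^*g_l .
\label{mg}
\end{equation}

\item
Find the static response of filled Landau levels to a transverse potential $a$
of wave--vector $k$. Put $q=k$ and
$\hat{\bf n}\cdot{\bf F}=i\omega a\sin\theta$ in Eq.~(\ref{boltz}). As
$\omega\to0$, the solution is $w=Ma\,e^{-ikR\sin\theta}$, so $Ma$ is the shift
of the Landau level at a given guiding center. Multiply the equation by
$e^{ikR\sin\theta}$ and average over $\theta$. The streaming term drops out,
leaving $M=-ik_FJ_1(kR)/\bar m(k)$, where $\bar m(k)=\sum_lm_lJ_l^2(kR)$. The
current is then $j=-\Pi a$, with
\begin{equation}
\Pi(k)=\frac{k_F^2J_1^2(kR)}{2\pi\bar m(k)},\qquad
|M(k)|^2=\frac{2\pi}{\bar m(k)}\,\Pi(k).
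\label{static}
\end{equation}

\item
Freeze the transverse gauge modes with $k<\Lambda$, which amounts to making
the interaction very large at those wave--vectors. We call this system the
reference liquid. Its effective mass $m_\Lambda$ is finite, and includes all
orders in $\tilde\phi$ and in the Coulomb interaction. Then release the frozen
modes perturbatively. The unknown $m_\Lambda$ is the same for every observable,
and cancels when two of them are compared.
\end{itemize}

\vskip 0.2truein
{\large\noindent 2. Application to the half filled Landau level}

\topic{The Hamiltonian} is that of Ref.~\cite{sh1},
\begin{equation}
H=\frac1{2m_b}\int\!d^2r\,\Psi^+(-i\nabla+\Delta{\bf A}-{\bf a})^2\Psi
+\frac{e^2}{2\epsilon}\int\!d^2r\,d^2r'\,
\frac{\delta\rho({\bf r})\,\delta\rho({\bf r}')}{|{\bf r}-{\bf r}'|},
\end{equation}
with $\nabla\cdot{\bf a}=0$ and $\nabla\times{\bf a}=2\pi\tilde\phi\,\delta\rho$.
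The bare mass $m_b$ is arbitrary but fixed. The effective field
$\Delta B=\nabla\times\Delta{\bf A}$ vanishes at $\nu=1/\tilde\phi$. There the
transverse propagator, at small $k$ and imaginary frequency, is \cite{hlr,sh2}
\begin{equation}
D(k,i\Omega)=\frac1{\kappa k+k_F|\Omega|/2\pi k},\qquad
\kappa=\frac{e^2}{2\pi\tilde\phi^2\epsilon}=\frac{k_F}{4\pi^2m_0}.
\label{prop}
\end{equation}

\topic{The expansion parameter:}
A mode of small $k$ couples to the two patches of the Fermi surface whose
tangent, the $y$ axis, is parallel to $\bf k$. There the quasi--particles of
the reference liquid have $G^{-1}=i\omega\mp vP_x-P_y^2/2m_\Lambda$, with
$v=k_F/m_\Lambda$. By the Ward identity their vertex is $\pm v$, the residue
having cancelled \cite{sh2}. Measure $k_y$, $k_x$ and $\Omega$ in units of
$\Lambda$, $\Lambda^2/k_F$ and $\Lambda^2/m_\Lambda$. The only parameter left
sits in the gauge line,
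\begin{equation}
\frac{4\pi^2\alpha}{|k_y|+2\pi\alpha|\Omega/k_y|},\qquad
\alpha\equiv\frac{m_0}{m_\Lambda}.
\end{equation}
This is the running coupling of Nayak and Wilczek \cite{nw}. It tends to zero
with $\Lambda$, whatever the value of $\tilde\phi$.

Departures of the reference liquid from its Landau limit come from gauge lines
with $k>\Lambda$, which we count in the same way. Regular couplings and the
other components of $D$ cost powers of $\Lambda/k_F$. The divergences of the
expansion are logarithmic, and are absorbed in the residue and the mass
\cite{nw,hm}. Each perturbative step below spans scales that differ by at most
a power of $\alpha$. It therefore leaves only powers of $\ln\alpha$, which we
include in the symbol $O$.

Consider a self energy diagram with $n_g$ gauge lines and $n_f$ closed fermion
loops. Bubbles are already summed in $D$, so $2n_g\ge2+3n_f$. The region
$\Omega\sim k_y^2$ contributes $\alpha^{n_g}$. In the region
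$\Omega\sim k_y^2/\alpha$, the tangential momentum of each closed loop ranges
over $\Omega/k_y\sim k_y/\alpha$, and the contribution is at most
$\alpha^{n_g-n_f}$. Hence:
\begin{itemize}
\item[(a)] Every diagram other than the one--loop diagram is $O(\alpha^2)$.
\end{itemize}
A symmetrized loop with three or more legs vanishes if the recoil energy
$k_y^2$ is neglected \cite{hm}. In the second region it therefore carries a
factor $k_y^2/\Omega\sim\alpha$, which restores the lost power. The same
eikonal cancellation acts on an open line with both ends on the Fermi surface,
and compensates the angular integration in $g_l$. Hence:
\begin{itemize}
\item[(b)] At $\Delta B=0$, a diagram for $\Sigma$ or $g_l$ is
$O(\alpha^{n_g})$. If it contains a closed loop, it is $O(\alpha^3)$.
\end{itemize}

\topic{The premises:}
We assume, as in Refs.~\cite{sh1,sh2}, that (i) the system is a stable, unpaired
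composite fermion liquid to which this perturbation theory applies.

Virtual Cooper pairs range over the whole Fermi surface and escape the counting
above. We assume that (ii) their relative effect on the gauge line and its
vertex is $O(\alpha^{1+\eta})$ for some $0<\eta\le1$. This is a quantitative
form of the exactness of the infra--red propagator asserted in
Ref.~\cite{sh1}. The correction found by Ye, Lee and Zou \cite{ylz} has relative
size $\alpha^4\ln^2(k_F/k)$, which is $O(\alpha^2)$ at $k\sim\Lambda$ because
$\ln(k_F/\Lambda)\simeq1/2\alpha$. Also, the pairing couplings of the unpaired
phase flow to zero \cite{mmss}. These facts support (ii), but we have not
derived it to all orders.

\topic{The effective mass:}
There is a wave--vector $k_0$, set by short distance physics, such that
\begin{equation}
m_\Lambda/m_0=2\ln(k_0/\Lambda)+o(1)\qquad(\Lambda\to0).
\label{mass}
\end{equation}
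The content of this statement is that no $\ln\ln$ term appears.

Release the shell $\Lambda/2<k<\Lambda$. In the one--loop diagram,
$\int G\,dk_x/2\pi=-(i/2v)\,{\rm sgn}(\omega+\Omega)$. For $\omega\to0$ this gives
\begin{equation}
\Sigma=-i\omega\,\frac{v}{2\pi^2}\int_{\Lambda/2}^{\Lambda}dk\,D(k,0)
=-2i\omega\,\alpha\ln2 ,
\end{equation}
independent of momentum. The mass thus grows by $2m_0\ln2$.

By (b), only the rainbow and crossed diagrams occur at order $\alpha^2$. Each
involves a single patch, and we use the analyticity argument of Sur and Lee
\cite{sl}. The rainbow has only a double pole in $k_x$, and vanishes. In the
crossed diagram, the integrals over $k_x$ and $k_x'$ vanish unless
$\omega+\Omega$ and $\omega+\Omega'$ both have the sign opposite to that of
$\omega+\Omega+\Omega'$. This leaves a triangle of area $\omega^2/2$. The
remaining energy denominator is $k_yk_y'/m_\Lambda+O(\omega)$, which the cutoff
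keeps away from zero. The diagram is therefore $O(\omega^2)$ and does not change
the mass.

Including (ii), we have
$(m_{\Lambda/2}-m_\Lambda)/m_0=2\ln2+O(\alpha^{1+\eta})$. Since $1/\alpha$ grows
linearly with the number of shells, the errors have a convergent sum. This
establishes Eq.~(\ref{mass}).

\topic{The Landau function:}
For the physical system, with all modes released,
\begin{equation}
\frac{m_l}{m_0}=2\ln\frac{lk_0}{k_F}+2\gamma_E+o(1)\qquad(l\to\infty),
\label{ml}
\end{equation}
where $\gamma_E$ is Euler's constant.

To derive this, we follow both terms of Eq.~(\ref{mg}) as the shells below
$\Lambda$ are released. At first order, the exchange of a static quantum with
$k=k_F|\theta|$ adds $v^2D(k,0)$ to $\Gamma$. The product $zm^*$ is unchanged,
since $\Sigma$ does not depend on momentum. The addition to $m^*g(\theta)$ is
therefore
\begin{equation}
\frac{k_F^2}{2\pi}D(k_F|\theta|,0)=\frac{2\pi m_0}{|\theta|}.
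\end{equation}

At second order, first take both quasi--particles in the same patch. Every
vertex correction and box diagram has two propagators of the form
$[\pm(i\Omega-vk_x)+{\rm real}]^{-1}$. Their poles lie on the same side of the
real $k_x$ axis, so the integral vanishes.

For opposite patches, terms that transfer $2k_F$ are regular couplings, and only
the two direct boxes remain. Their sum is
$-\frac12\int\frac{d\Omega\,d^2k}{(2\pi)^3}D^2Q(\vartheta)Q(\vartheta')$. Here
$\vartheta$ is the angle between a quasi--particle momentum and $\bf k$, and
\begin{equation}
Q(\vartheta)=\frac{v^2}{i\Omega-vk\cos\vartheta-k^2/2m_\Lambda}
-\frac{v^2}{i\Omega-vk\cos\vartheta+k^2/2m_\Lambda}.
\end{equation}
For small $x$ with ${\rm Im}\,x>0$, the $l$th harmonic of
$(x-\cos\vartheta)^{-1}$ is $(-i)^{l+1}e^{ilx}$. Hence
$|Q_l|=(2v/k)\,|\sin(lk/2k_F)|\,e^{-l|\Omega|/vk}$. Using $D\le1/\kappa k$, we
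bound the change in $m_l$ by
\begin{equation}
\frac{m_\Lambda^2}{4\pi}\int\frac{d\Omega\,d^2k}{(2\pi)^3}D^2|Q_l|^2
\le\frac{m_\Lambda^2v^3}{4\pi^3\kappa^2l}
\int_0^\infty\frac{dk}{k^2}\sin^2\frac{lk}{2k_F}=\pi^2\alpha\,m_0 .
\end{equation}
The bound covers all shells together, since $\alpha$ decreases along the way.

The remaining terms are $O(m_0\alpha^{1+\eta})$ per shell, and can again be
summed. With $g^\Lambda$ the amplitude of the reference liquid, we obtain
\begin{equation}
m_l=m_\Lambda(1-g_l^\Lambda)
+2m_0\int_0^\Lambda\frac{dk}{k}\Big(1-\cos\frac{lk}{k_F}\Big)
+O(m_0\alpha^\eta).
\label{mlcut}
\end{equation}
Let $l\to\infty$ at fixed $\Lambda$. Then $g_l^\Lambda\to0$ by the
Riemann--Lebesgue lemma, and the integral approaches
$\ln(l\Lambda/k_F)+\gamma_E$. Now let $\Lambda\to0$ and use Eq.~(\ref{mass}).
The result is Eq.~(\ref{ml}).

Since $1/m^*=0$ at the Fermi level, the Landau parameters are
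\begin{equation}
f_l=\frac{2\pi}{m_l}=\frac{2\pi^2e^2}{\tilde\phi^2\epsilon k_F}\;
\frac1{\ln(lk_0/k_F)+\gamma_E+o(1)} .
\label{fl}
\end{equation}
A term $A\delta(\theta)$ in $f$ would give $f_l\to A/2\pi$. Thus $A=0$, and the
conjecture of Ref.~\cite{sh1} does not hold. The requirement that motivated it
is nevertheless met: the scale of $f_l$ is set by the Coulomb interaction, and
the bare mass enters only through $k_0$.

\topic{The entropy:}
The entropy per unit area at low temperature is given by
\begin{equation}
\frac{6S}{\pi m_0T}=\ln\frac{k_0^2}{2\pi m_0T}
+\gamma_E-\frac12-\frac{\zeta'(2)}{\zeta(2)}+o(1).
\label{entropy}
\end{equation}
The leading logarithm is known \cite{hlr,kl}, but we need the constant.
Choose $\Lambda=(m_0T)^{1/2}/\alpha^2$. By the counting that gave (a), the ring
sum of the released modes suffices, up to a relative error $O(\alpha^2)$. With
$n_B$ the Bose function,
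\begin{equation}
S=\frac\pi6m_\Lambda T+\int_0^\infty\frac{d\Omega}{\pi}
\frac{\partial n_B}{\partial T}\int_0^\Lambda\frac{k\,dk}{2\pi}
\arctan\frac{2\pi m_0\Omega}{k^2}.
\end{equation}
The $k$ integral tends to
$\frac12m_0\Omega\,[1+\ln(\Lambda^2/2\pi m_0\Omega)]$. For the frequency
integral we use
$\int_0^\infty\Omega^{x-1}\partial_Tn_B\,d\Omega=\Gamma(x+1)\zeta(x)T^{x-1}$ and
its derivative at $x=2$. The weight $\Omega\,\partial_Tn_B$ integrates to
$\pi^2T/3$, and the mean of $\ln(\Omega/T)$ under it is
$\frac32-\gamma_E+\zeta'(2)/\zeta(2)$. Together with Eq.~(\ref{mass}), this gives
Eq.~(\ref{entropy}).

\topic{The low energy modes:}
As $q\to0$ at fixed $s=\omega/q$, the spectrum is discrete and accumulates only
at $s=0$. Let $v_0=k_F/2m_0=\pi e^2/\tilde\phi^2\epsilon$. The number of modes
with velocity above $s$ is, for $s\to0$,
\begin{equation}
N(s)\simeq\sqrt{\frac{2s}{\pi v_0}}\;L(s),\qquad
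L(s)=\frac{k_F}{k_0}\exp\Big(\frac{v_0}{s}-\gamma_E\Big).
\label{count}
\end{equation}

Indeed, for ${\bf F}=0$ and $\Delta B=0$, Eq.~(\ref{boltz}) reads
\begin{equation}
x_lw_l=\tfrac12(w_{l+1}+w_{l-1}),\qquad
x_l\equiv\frac{s\,m_l}{k_F}=1-\frac{s}{v_0}\Big[\ln\frac{L}{|l|}+o(1)\Big].
\label{chain}
\end{equation}
In terms of $\psi_l=\sqrt{m_l}\,w_l$, the velocity $s$ is an eigenvalue of a
symmetric tridiagonal matrix with zero diagonal. Its entries
$k_F/(2\sqrt{m_lm_{l+1}})$ tend to zero. The matrix is therefore compact, which
gives the discreteness.

By Sylvester's law of inertia, $N(s)$ is the number of negative eigenvalues of
the chain with diagonal $x_l$ and hopping $-\frac12$. Sites with $|l|>2L$ have
$x_l>1$ and contribute none. Cut the rest into blocks of length $\sqrt L$. Each
cut changes the count by at most one. A block with constant diagonal $x$
contributes $(\sqrt L/\pi)\arccos x+O(1)$ if $|x|\le1$. The count is monotonic
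in each $x_l$, so we may bracket it by the extreme values within each block.
Replacing the $o(1)$ in Eq.~(\ref{chain}) by $\pm\delta$ only multiplies $L$ by
$e^{\pm\delta}$. Thus
\begin{equation}
N\simeq\frac2\pi\int_0^Ldl\,\Big(\frac{2s}{v_0}\ln\frac Ll\Big)^{1/2},
\end{equation}
which is Eq.~(\ref{count}). The Hartree terms act only on $l=0,\pm1$, and change
$N$ by a bounded amount. The count therefore also applies to the modes of the
electronic system.

\topic{The edge of the continuum:}
At finite $q$ the modes are resolved for $s>s_c$ and overlap for $s<s_c$, where
\begin{equation}
s_c\simeq\frac{3v_0}{\ln(k_F/q)}\simeq\frac32\,\frac{k_F}{m^*(\omega)},
\qquad\mbox{that is,}\qquad
\gamma\simeq\frac{6\pi^2}{\tilde\phi^2\ln(k_F/q)} .
\label{edge}
\end{equation}
That damping blurs the modes was anticipated in Refs.~\cite{sh2,klw}. To locate
the crossover, only exponents are needed. We drop logarithmic factors, and
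measure momenta in units of $k_F$ and energies in units of $k_F^2/m_0$.

In two dimensions, collisions with matrix element $V_k$ at small momentum
transfer $k$ damp an even harmonic at a rate proportional to
$\omega^2\int(dk/k)\,|V_k|^2(1-\cos lk)$. Odd harmonics are damped more slowly
\cite{lgl}. Here $V_k\propto D(k,\omega)$, which grows as $1/k$ down to
$k\sim\omega^{1/2}$ and decreases below that. For even $l\ll\omega^{-1/2}$ the
rate is thus $1/\tau_l\sim l^2\omega^2$. The region $k\sim\omega^{1/2}$, which
has no Cooper logarithm, already gives this order.

The width of a normalized mode is $\sum_l\psi_l^2/\tau_l$, and three facts
determine it. First, $\psi$ has equal weight on even and odd $l$, because the
matrix only connects the two sets. Second, $\psi$ decays exponentially for
$|l|>2L$, by Eq.~(\ref{chain}). Third, there are $L^{1+o(1)}$ orthonormal modes
within $s^2/v_0$ of the velocity $s$. Only a vanishing fraction of them can
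have appreciable weight at $|l|<L^{1-\delta}$.

A typical mode therefore has width $L^2\omega^2$, while the mean spacing is
$\omega/L$. The two are equal at $L\sim q^{-1/3}$, which gives
Eq.~(\ref{edge}). At that point $L\ll\omega^{-1/2}$, so the use of the static
masses $m_l$ is justified.

\vskip 0.3truein
{\large\noindent 3. The energy gaps of FQHE states near half filling}
\vskip 0.15truein

Let $E_g$ be the energy of one quasi--particle and one quasi--hole, far apart,
at $\nu=p/(\tilde\phi p+1)$. Here $\Delta B=1/[l_H^2(\tilde\phi p+1)]$. We show
that, as $p\to\infty$,
\begin{equation}
\frac{\Delta B}{m_0E_g}=\ln\frac{k_0^2}{m_0E_g}-1+o(1).
\label{gapeq}
\end{equation}
For $\tilde\phi=2$, where $k_Fl_H\to1$, the solution is
\begin{equation}
\begin{split}
E_g&=\frac\pi2\,\frac{e^2}{\epsilon l_H}\,\frac1{(2p+1)X_p},\\
X_p&=\ln(2p+1)+\ln\ln(2p+1)+2\ln(k_0l_H)-1+o(1).
\end{split}
\label{gap}
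\end{equation}

Define $\omega_0=\Delta B/m_\Lambda$ and
$k_g^2=m_0\omega_0=\alpha\,\Delta B$, and choose $\Lambda=k_g/\alpha^2$. The
reference liquid is in its Landau limit below the energy $\Lambda^2/m_\Lambda$.
Its gap is thus $\omega_0$, up to a relative correction
$\Delta B/\Lambda^2=\alpha^3$.

Statement (a) remains true in the field. At $k\sim k_g$ and
$\Omega\sim\omega_0$, a squared vertex is of order $v^2/kR$. A gauge line, with
its integrations and two fermion propagators, then gives
$v^2/(R\kappa\omega_0)\sim\alpha$. Each closed loop replaces a momentum integral
$k_g^2$ by the level degeneracy $\Delta B=k_g^2/\alpha$. The order of a diagram
is again $\alpha^{n_g-n_f}$, so we need only the one--loop term.

Let $r$ be the lowest empty or the highest filled level. Its one--loop shift is
\begin{equation}
\delta E_r=-\int_{k<\Lambda}\frac{d^2k}{(2\pi)^2}\int_0^\infty
\frac{d\Omega}{\pi}\,{\rm Im}\,D(k,\Omega)
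\sum_{r'}\frac{\sigma_{r'}|M_{rr'}|^2}{\Omega+|r'-r|\,\omega_0},
\end{equation}
with $\sigma=1$ for empty levels and $\sigma=-1$ for filled ones. For large $p$,
$|M_{rr'}|=v|J'_{r'-r}(kR)|$ is even in $r'-r$. The terms with $r'\ne r$
therefore cancel in pairs, up to corrections of order $k/k_F$. The term $r'=r$
gives $\mp\frac12|M|^2D(k,0)$ by the Kramers--Kronig relation, as in
Ref.~\cite{klws}.

We now keep the full dependence of the static propagator on the field,
$D(k,0)=1/(\kappa k+\Pi)$, with $\Pi$ and $M$ from Eq.~(\ref{static}).
(Screening by filled levels plays a similar role for electrons in a weak field
\cite{ag}.) Mixing with the scalar potential changes $D^{-1}$ at order $k^2$ and
$(kR)^{-2}$, which is negligible at $k\sim k_g$. Then
\begin{equation}
E_g-\omega_0=-\int_0^\Lambda\frac{k\,dk}{\bar m(k)}\,
\frac{\Pi(k)}{\kappa k+\Pi(k)}+O(\alpha^2\omega_0).
\label{shift}
\end{equation}

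The last fraction lies between $0$ and $1$, and the masses $m_l$ are bounded
below. The range $k<\alpha k_g$ thus contributes only $O(\alpha^2\omega_0)$. For
larger $k$ we have $kR>k_F/\Lambda$. The sum that defines $\bar m$ is then
dominated by harmonics with $m_l=m_\Lambda+O(m_0)$, so
$\bar m=m_\Lambda[1+O(\alpha)]$. The asymptotic form of $J_1$ gives
\begin{equation}
\frac{\Pi}{\kappa k}=\frac{y}{k^2},\qquad y=4k_g^2\cos^2\varphi,\qquad
\varphi=kR-\frac{3\pi}4 .
\end{equation}
The phase $\varphi$ varies on the scale $1/R\ll\alpha k_g$, and may be averaged
independently of $k$. Hence
\begin{equation}
E_g-\omega_0=-\frac1{2m_\Lambda}
\Big\langle y\ln\frac{\Lambda^2}{y}\Big\rangle_\varphi+O(\alpha^2\omega_0).
\end{equation}
From $\ln(4\cos^2\varphi)=2\sum_{n\ge1}(-1)^{n+1}\cos(2n\varphi)/n$ we get
$\langle2\cos^2\varphi\,\ln(4\cos^2\varphi)\rangle=1$. Therefore
\begin{equation}
\frac{E_g}{\omega_0}=1-\alpha\Big[\ln\frac{\Lambda^2}{m_0\omega_0}-1\Big]
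+O(\alpha^2).
\end{equation}
The logarithm equals $4\ln(1/\alpha)$, so the correction is small and we may
invert:
\begin{equation}
\frac{\Delta B}{E_g}=m_\Lambda
+m_0\Big[\ln\frac{\Lambda^2}{m_0E_g}-1\Big]+O(\alpha m_0).
\end{equation}
The cutoff cancels against Eq.~(\ref{mass}), which completes the derivation of
Eq.~(\ref{gapeq}).

Finally, $k_0$ can be eliminated by means of Eq.~(\ref{entropy}) or
Eq.~(\ref{ml}). Up to terms that vanish as $p\to\infty$,
\begin{equation}
\frac{\Delta B}{E_g}=\frac{6S(T)}{\pi T}=m_l ,
\label{match}
\end{equation}
where $S$ and $m_l$ refer to the half filled level and are evaluated at
\begin{equation}
\begin{split}
T&=\frac{E_g}{2\pi}\exp\Big[\frac12+\gamma_E-\frac{\zeta'(2)}{\zeta(2)}\Big]
\approx0.826\,E_g,\\
l&=\frac{k_F\exp(-\gamma_E-\frac12)}{\sqrt{m_0E_g}}
\approx\frac{0.341\,k_F}{\sqrt{m_0E_g}} .
\end{split}
\end{equation}
Each of the three masses in Eq.~(\ref{match}) diverges, while their differences
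tend to zero. The first equality compares two calculations at a common cutoff.
It does not use Eq.~(\ref{mass}), and survives if the error in premise (ii) is
only $O(\alpha^\eta)$.

Equation (\ref{gap}) shows that the $C'$ of Refs.~\cite{morf,praz} is not a
constant, but drifts as $\ln\ln(2p+1)$ with coefficient one. The results are
asymptotic, and we make no claim about their accuracy at the small $p$ used in
those fits. The value of $k_0$ must come from a microscopic calculation or from
one measurement.

\end{document}
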